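\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\rank}{{\sf rank}}
\newcommand{\varx}{{\bf x}}
\newcommand{\vary}{{\bf y}}
\newcommand{\F}{\mathbb{F}}

\title{A Short Proof of the Lower Bound for\\ Planar Arithmetic Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\em Planar arithmetic circuits} are arithmetic circuits that can be drawn without crossing wires. Ramya and Shastri showed that such a circuit needs $\Omega(n\log n)$ gates to compute the bilinear form of an $n\times n$ totally regular matrix. Their proof rebuilds the circuit as a planar bilinear circuit and then invokes a partition theorem of Tur\'an. We give a short proof that needs neither step. A random colouring separates many $x$-variables from many $y$-variables, and a single evaluation of the circuit over $\F[u,v]/(u^2,v^2)$ bounds the rank across the separator. The only result used without proof is the planar separator theorem of Lipton and Tarjan. The argument holds over every field and for unbounded fan-in, and it also gives the $\Omega(n^2)$ lower bound for read-once planar circuits.
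\end{abstract}

\section{Introduction}

{\em Arithmetic circuits} build polynomials from variables and field constants by additions and multiplications, and the {\em size} of a circuit is its number of gates. The classical superlinear lower bounds, such as those of Baur and Strassen \cite{BS83} for circuits and of Kalorkoti \cite{Kal85} for formulas, say nothing about polynomials of degree two.

{\em Bilinear forms} $\vary^TM\varx$, where $M\in\F^{n\times n}$, are the basic examples of such polynomials. Nisan and Wigderson \cite{NW95} proved an $\Omega(n\log n)$ lower bound for them against {\em bilinear} formulas, in which each product multiplies a linear form in $\varx$ by a linear form in $\vary$. The work of Radhakrishnan and Ta-Shma \cite{RT00} raises this to $\Omega(n\log^2n/\log\log n)$.

{\em Planar circuits} include all formulas, bilinear or not. Ramya and Shastri \cite{RS25} proved an $\Omega(n\log n)$ lower bound in this model in four steps. They reduce fan-in and fan-out. They make the circuit bilinear, redraw it, and remove the new crossings with gadgets. They apply Tur\'an's partition theorem \cite{Tur95} to the result. Finally, they bound the rank contributed by three classes of product gates. We know of no other earlier proof of their theorem.

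\subsection{Our results}

Call a matrix {\em totally regular} if each of its square submatrices is invertible. Cauchy matrices are explicit examples. We give a simpler proof of the main theorem of \cite{RS25}.

\begin{theorem}[Ramya and Shastri \cite{RS25}]\label{thm:main}
Over any field $\F$, if $M\in\F^{n\times n}$ is totally regular, then every planar arithmetic circuit for $\vary^TM\varx$ has $\Omega(n\log n)$ gates. Depth, fan-in and fan-out are unrestricted.
\end{theorem}

We obtain it from the following tradeoff. The case $k=2$ is the quadratic lower bound of \cite{RS25} for read-once planar circuits, so one argument proves both results.

\begin{theorem}\label{thm:tradeoff}
Let $M\in\F^{n\times n}$ be totally regular and let $k\geq1$ be an integer. If a planar circuit for $\vary^TM\varx$ has $s$ gates, of which at most $kn$ are leaves labelled by variables, then $s\geq n^2/2^{8k+9}$.
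\end{theorem}

We keep the plan of \cite{RS25}: find a small separator between many $x$-variables and many $y$-variables, set the other variables to zero, and compare the rank of what remains with the size of the separator. Two observations make this plan much easier to carry out.

First, the separator can be wasteful. Tur\'an's theorem gives one of size $O(k\sqrt s)$, but size $2^{O(k)}\sqrt s$ is just as useful, since a factor $2^{O(k)}$ is lost anyway in the number of surviving variables. With this slack, it suffices to cut the graph into pieces and colour them at random (Lemma~\ref{lem:partition}).

Second, a separator bounds the rank in {\em every} circuit, bilinear or not (Lemma~\ref{lem:rank}). So the circuit never has to be rebuilt or redrawn.

\paragraph*{Related work on partitions and rank.}
Lemma~\ref{lem:partition} is a variant of Tur\'an's theorem, which descends from results of Alon and Maass \cite{AM88} on sequences and of Babai, Pudl\'ak, R\"odl and Szemer\'edi \cite{BPRS90} on trees. Cutting a planar graph into small pieces by repeated separation is due to Lipton and Tarjan \cite{LT80}. The random colouring is the device in the usual proof of Hansel's lemma \cite{Han64}. Similar random choices are used for dispersers in \cite{RT00}, and for branching programs by Beame, Jayram and Saks \cite{BJS01}.

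Lemma~\ref{lem:rank} replaces the rank bound for bilinear circuits in \cite{RS25}. It is a circuit version of Abelson's principle \cite{Abe80} that the rank of the mixed Hessian is a lower bound on algebraic communication; see also \cite{Gri07,BDHLM26}. Extracting derivatives by computing with nilpotent elements is standard. Our contribution is to combine these ideas into a short proof of Theorem~\ref{thm:main}.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$ and take logarithms to base two.

\begin{defn}[Arithmetic circuits]
An {\em arithmetic circuit} over $\F$ is a directed acyclic graph, whose vertices are called {\em gates} and whose edges are called {\em wires}. Each {\em leaf} (gate of in-degree zero) carries a variable or an element of $\F$. Each other gate takes the sum or the product of its incoming wires, of which there may be any number. A wire may scale its value by an element of $\F$. The circuit {\em computes} the formal polynomial obtained at a designated output gate.
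\end{defn}

\begin{defn}[Planar and read-once circuits]
A circuit is {\em planar} if it is planar as an undirected graph. It is {\em read-once} if no two leaves carry the same variable.
\end{defn}

\subsection{A partition lemma for planar graphs}

We use the separator theorem with equal weights on a set of labelled vertices and weight zero elsewhere.

\begin{theorem}[Lipton and Tarjan {\cite[Theorem 4]{LT79}}]\label{thm:LT}
Let $G$ be a planar graph with at most $s$ vertices, $\ell$ of which are labelled. Its vertices can be partitioned into sets $P_1,P_2,C$ such that $|C|\leq\sqrt{8s}$, no edge joins $P_1$ to $P_2$, and each of $P_1,P_2$ has at most $2\ell/3$ labelled vertices.
\end{theorem}

\begin{lemma}\label{lem:partition}
Let $k\geq1$ be an integer. Let $G$ be a planar graph with $s$ vertices, at most $kn$ of which carry a label from $\{x_1,\ldots,x_n,y_1,\ldots,y_n\}$. Then there are a partition $(R,B,S)$ of the vertices and sets $I,J\subseteq[n]$ such that:
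\begin{enumerate}
\item $|S|\leq4^k\sqrt{8s}$, and no edge joins $R$ to $B$;
\item no label $x_i$ with $i\in I$ occurs in $B$, and no label $y_j$ with $j\in J$ occurs in $R$;
\item $|I|,|J|\geq n/4^{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $S=\emptyset$ and with the whole graph as a single {\em piece}. For $2k$ rounds, split every piece in two by Theorem~\ref{thm:LT}, moving its separator into $S$. There are fewer than $4^k$ splits, so $|S|\leq4^k\sqrt{8s}$. No edge joins two different pieces. Since $k\leq(3/2)^k$, each final piece has at most $(2/3)^{2k}kn\leq n/k$ labelled vertices.

Colour each final piece red or blue by an independent fair coin. Let $R$ and $B$ be the sets of red and blue vertices, and put
\[
I=\{i: x_i\text{ does not occur in }B\},\qquad J=\{j: y_j\text{ does not occur in }R\}.
\]
Conditions 1 and 2 hold for every colouring.

Call a pair $(i,j)\in[n]^2$ {\em good} if
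\begin{enumerate}
\item[(a)] $x_i$ and $y_j$ together label at most $2k$ vertices, and
\item[(b)] no piece contains both labels.
\end{enumerate}
The number of vertices in (a) averages at most $k$ over all pairs, so (a) fails for at most $n^2/2$ pairs. A piece $P$ with $\ell_P$ labelled vertices violates (b) for at most $\ell_P^2/4$ pairs, and $\sum_P\ell_P^2/4\leq(n/k)(kn)/4=n^2/4$. Hence at least $n^2/4$ pairs are good.

A good pair lies in $I\times J$ when the pieces containing $x_i$ are red and those containing $y_j$ are blue. These demands are consistent by (b) and involve at most $2k$ pieces by (a), so they are met with probability at least $4^{-k}$. The expectation of $|I||J|$ is therefore at least $n^2/4^{k+1}$, and some colouring attains this value or more. As $|I|,|J|\leq n$, that colouring satisfies condition 3.
\end{proof}

\section{Lower bounds for bilinear forms}

We first bound the rank across a separator in an arbitrary circuit, and then combine this bound with Lemma~\ref{lem:partition}.

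\subsection{Lower Bounds for Planar Arithmetic Circuits}

The idea of the rank bound is that two linear constraints per gate make the separator constant. After that, no gate can see both $\varx$ and $\vary$.

\begin{lemma}\label{lem:rank}
Let $\Phi$ be a circuit computing $\vary^TN\varx$, where $N\in\F^{q\times p}$. Let $(R,B,S)$ be a partition of its gates such that no wire joins $R$ and $B$, no $x$-variable occurs in $B$, and no $y$-variable occurs in $R$. Then $\rank(N)\leq2|S|$.
\end{lemma}

\begin{proof}
Group the incoming wires of each non-leaf gate $g\in S$ by the part they come from. This writes its polynomial as $g_R+g_B+g_S$ or as $g_R\,g_B\,g_S$, where an empty sum is $0$ and an empty product is $1$. For a leaf $g\in S$, let $g_R$ and $g_B$ both be its label.

For $a\in\F^p$ and $b\in\F^q$, evaluate $\Phi$ at $\varx=ua$, $\vary=vb$ in the ring $\F[u,v]/(u^2,v^2)$, which has basis $1,u,v,uv$ over $\F$. In the value of any fixed polynomial, the coefficient of $u$ is a linear form in $a$ alone, and the coefficient of $v$ is a linear form in $b$ alone. Hence
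\begin{align*}
U&=\{a:\text{the coefficient of $u$ in $g_R$ is zero for all }g\in S\},\\
W&=\{b:\text{the coefficient of $v$ in $g_B$ is zero for all }g\in S\}
\end{align*}
are subspaces of codimension at most $|S|$. Fix $a\in U$ and $b\in W$.

\begin{claim}\label{claim:subrings}
The gates in $R$, $B$ and $S$ take values in the subrings $\F+\F u$, $\F+\F v$ and $\F$, respectively.
\end{claim}

\noindent{\em Proof of Claim \ref{claim:subrings}}: We use induction in topological order. The claim holds for leaves in $R$ and $B$ by hypothesis. A leaf in $S$ is either a constant, or a variable whose value is zero by the choice of $a$ and $b$.

A non-leaf gate in $R$ has all its children in $R\cup S$, so its value stays in $\F+\F u$. The case of $B$ is symmetric. For a non-leaf gate $g\in S$, the value of $g_R$ lies in $\F+\F u$ by induction, and hence in $\F$ because $a\in U$. In the same way $g_B$ takes a value in $\F$ because $b\in W$, and $g_S$ does so by induction. Thus the value of $g$ lies in $\F$. \hfill$\diamond$

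\medskip
The output gate has value $(b^TNa)\,uv$, and none of the three subrings contains a nonzero multiple of $uv$. So $b^TNa=0$ for all $a\in U$ and $b\in W$. In other words $NU\subseteq W^\perp$, and
\[
\rank(N)\leq\operatorname{codim}U+\dim NU\leq\operatorname{codim}U+\operatorname{codim}W\leq2|S|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tradeoff}]
Apply Lemma~\ref{lem:partition} to the graph of the circuit, with the variables as labels. Set $x_i=0$ for $i\notin I$ and $y_j=0$ for $j\notin J$. The circuit now satisfies the hypotheses of Lemma~\ref{lem:rank}, where $N$ is the submatrix of $M$ with rows $J$ and columns $I$. By total regularity,
\[
\frac{n}{4^{k+1}}\leq\min(|I|,|J|)=\rank(N)\leq2|S|\leq2\cdot4^k\sqrt{8s}.
\]
Squaring gives $s\geq n^2/2^{8k+9}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given a planar circuit of size $s$ for $\vary^TM\varx$, take $k=\lceil s/n\rceil$. Theorem~\ref{thm:tradeoff} gives $kn\geq s\geq n^2/2^{8k+9}$, so $n\leq k\,2^{8k+9}\leq2^{9k+9}$. Therefore
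\[
s>(k-1)n\geq\tfrac19\,n\log n-2n.\qedhere
\]
\end{proof}

\subsection{Lower Bounds for Read-Once Planar Arithmetic Circuits}

The second lower bound of \cite{RS25} for bilinear forms needs no separate argument.

\begin{corollary}
If $M\in\F^{n\times n}$ is totally regular, then every read-once planar circuit for $\vary^TM\varx$ has $\Omega(n^2)$ gates.
\end{corollary}

\begin{proof}
At most $2n$ leaves carry variables, so Theorem~\ref{thm:tradeoff} applies with $k=2$.
\end{proof}

\section{Discussion and Open Problems}

\begin{enumerate}
\item Planarity enters only through Theorem~\ref{thm:LT}. Alon, Seymour and Thomas \cite{AST90} proved the same statement for graphs with no $K_h$ minor, with $\sqrt{h^3s}$ in place of $\sqrt{8s}$. For circuits on such graphs our proof gives $s\geq n^2/(h^3\,2^{8k+6})$. So Theorem~\ref{thm:main} extends to them for every fixed $h$.

\item Total regularity is used only for one submatrix, with at least $n/4^{k+1}$ rows and columns. Fix $0<\epsilon<1$ and $\delta>0$. The $\Omega(n\log n)$ bound then holds as soon as every submatrix with at least $n^{1-\epsilon}$ rows and columns has rank at least $n^{1/2+\delta}$. Explicit matrices of this kind over a fixed finite field would answer the question about finite fields raised in \cite{RS25}.

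\item Ramya and Shastri ask for an explicit polynomial that needs planar circuits of size $n^{1+\Omega(1)}$. Our argument does not reach this, since Lemma~\ref{lem:partition} guarantees nothing useful once $k$ exceeds $\log n$.
\end{enumerate}

\end{document}
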